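# Higher-order percolation and condensation in correlated hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hypergraph with hyperedges of $K$ nodes has one percolation transition for each overlap size $j=1,\dots,K-1$. Here we prove formulas for the threshold and the giant component at every $j$, in correlated ensembles with a general kernel. In the hidden variable ensemble the transitions with $j\ge2$ differ sharply from the known case $j=1$. The threshold vanishes for every unbounded weight distribution. For bounded weights the transition can condense on the heaviest nodes, and its critical exponent is then larger than 2. We determine this exponent outside marginal cases. For $j=2$ we reduce the threshold and the condensation criterion to an explicit finite matrix.

## 1 Introduction

The robustness of a complex network depends on how its links are distributed, and percolation is the standard probe of this dependence [1]. For graphs with hidden variables the theory is now very precise. The threshold and the giant component are known for general kernels [2], and recent work treats the critical window and the fluctuations of the giant [3, 4].

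Hypergraphs describe data in which more than two nodes interact, such as the user, resource and tag of a folksonomy. Their percolation threshold was computed in [5] in the absence of correlations. Bradde and Bianconi [6] introduced a correlated ensemble and derived its threshold condition, $\det\Xi=0$, from a Potts model. Bollobás, Janson and Riordan [7] rigorously found the threshold and the giant component for general kernels. Later studies include multiplex structure [8] and degree–cardinality correlations [9].

In these works one common node is enough to connect two hyperedges. Requiring $j$ common nodes gives higher-order components, which govern higher-order contagion in data and in a solvable model with planted subgroups [10]. For homogeneous random hypergraphs their threshold was found in [11, 12], and the size of the giant is known even in the barely supercritical regime [13]. To our knowledge, the case $j\ge2$ has not been solved for ensembles with hidden variables.

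In this work we solve the transition for all $j$ and general kernels, so that the condition of [6] and the threshold of [11, 12] become special cases. The new difficulty is that a cluster can grow indefinitely while keeping some of its nodes fixed. The relevant operator is then not compact, and the threshold need not be the zero of a determinant. The result is a condensation analogous to that of growing networks with fitness [14].

We borrow the approximation scheme of [2], a comparison of fixed points from [7], and sprinkling from [15]. Our classification of walks by the nodes they keep is in the spirit of the cluster decomposition of many-body operators [16].

## 2 Correlated random hypergraphs and their components

Fix $1\le j<K$ and put $D=\binom Kj-1$. A *face* is a set of $j$ nodes. Two faces are adjacent if some hyperedge contains both, and the *$j$-components* are the connected components for this adjacency. Let $L_1$ and $L_2$ be the numbers of faces in the two largest ones. Ordinary percolation is the case $j=1$.

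### 2.1 Canonical ensembles with a general kernel

Each node $i$ has a hidden variable $x_i$ in a separable metric space $\mathcal X$. We assume that $N^{-1}\sum_i\delta_{x_i}$ converges weakly to a finite measure $\mu$, and write $\nu_k=\mu^{\otimes k}/k!$. The kernel $\kappa\ge0$ is a continuous symmetric function on $\mathcal X^K$ with

$$N^{-K}\sum_e\kappa(x_e)\to\int\kappa\,\mathrm d\nu_K\in(0,\infty),\tag{1}$$

where $e$ runs over sets of $K$ nodes. Each $e$ is a hyperedge independently with probability

$$p_e=\frac{tN^{j-K}\kappa(x_e)}{1+tN^{j-K}\kappa(x_e)}.\tag{2}$$

There are thus of order $N^j$ hyperedges, which is the scale of the $j$-th transition. We let $N\to\infty$ at fixed $t>0$.

### 2.2 Hidden variable ensembles

Let $x=(c,\theta)$ consist of a *class* $c$, from a finite set, and a *weight* $\theta>0$. Take

$$\kappa(x_1,\dots,x_K)=\theta_1\cdots\theta_K\,W(c_1,\dots,c_K),\tag{3}$$

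with $W\ge0$ symmetric. In [6] a class is a pair (type, feature), and $W$ vanishes unless the $K$ types are distinct.

Let $\mu_c$ be the restriction of $\mu$ to class $c$. We assume that every class has positive mass and occurs in some tuple with $W>0$. Condition (1) holds if $N^{-1}\sum_i\theta_i\to\int\theta\,\mathrm d\mu<\infty$. We set $m_c=\int\theta\,\mathrm d\mu_c$, $q_c=\int\theta^2\mathrm d\mu_c$ and

$$W_\ell(c_1,\dots,c_\ell)=\frac1{(K-\ell)!}\sum_{c_{\ell+1},\dots,c_K}W(c_1,\dots,c_K)\,m_{c_{\ell+1}}\cdots m_{c_K},$$

with $W_\ell=0$ for $\ell>K$.

## 3 Branching process and percolation transition

Consider a branching process whose individuals are faces, described by their hidden variables $\sigma\in\mathcal X^j$. A face $\sigma$ produces a Poisson process of hyperedges $(\sigma,y)$ with intensity $t\kappa(\sigma,y)\,\mathrm d\nu_{K-j}(y)$. The $D$ other faces $\tau$ of each hyperedge are its children. For symmetric functions $f$ define

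$$Tf(\sigma)=\int\kappa(\sigma,y)\sum_\tau f(\tau)\,\mathrm d\nu_{K-j}(y),\qquad Ff(\sigma)=\int\kappa(\sigma,y)\Big[1-\prod_\tau(1-f(\tau))\Big]\mathrm d\nu_{K-j}(y).$$

The survival probability $\rho$ is the limit of the iterates of $f\mapsto1-e^{-tFf}$ started at 1. It is therefore a fixed point, and it dominates every $f$ with values in $[0,1]$ and $f\le1-e^{-tFf}$. The order parameter and the mean cluster size are

$$S(t)=\int\rho\,\mathrm d\nu_j,\qquad\chi_t=\sum_{n\ge0}t^nT^n1 .$$

The operator $T$ is symmetric on $L^2(\nu_j)$, because

$$\langle f,Tg\rangle=\int\kappa\sum_{\sigma\ne\tau}f(\sigma)g(\tau)\,\mathrm d\nu_K,\tag{4}$$

where the sum runs over ordered pairs of faces of a hyperedge. Its norm may be infinite.

Call $\kappa$ *irreducible* if $\langle1_Z,T1_{Z^c}\rangle=0$ forces $T1=0$ almost everywhere on $Z$ or on $Z^c$. This holds in the ensemble of [6] when $W>0$ on all tuples of distinct types.

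**Theorem 1.** *Let $t_c=1/\|T\|$. If $t\le t_c$, then $S(t)=0$ and $L_1/N^j\to0$ in probability. If $t>t_c$, then $S(t)>0$ and $L_1$ is of order $N^j$ with probability tending to one. For irreducible $\kappa$, $L_1/N^j\to S(t)$ and $L_2/N^j\to0$ in probability.*

To describe the critical behaviour, fix $b<j$ nodes of a face, with hidden variables $B$. The descendants that contain these nodes form the *link* of $B$. It is a process of the same kind, with parameters $K-b$, $j-b$ and kernel $\kappa(B,\cdot)$. We mark its quantities by a subscript $B$, and put $T_B=0$ when $b=j$. Survival in a link implies survival, so

$$S(t)\ge\frac{(j-b)!}{j!}\int S_B(t)\,\mathrm d\mu^{\otimes b}(B).\tag{5}$$

Now take the ensemble (3) with bounded weights, and let $\hat\theta_c$ be the top of the support of $\mu_c$. In the branching process we only use weights $\theta\le\hat\theta_c$. Then

$$T_B=(1-u_B)\hat T_B,\qquad u_B=1-\prod_{(c,\theta)\in B}\theta/\hat\theta_c .$$

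A hat on a link quantity means that the weights in $B$ are maximal, so it depends only on the multiset of classes of $B$. By (5) and the survival criterion of Theorem 1, $\|\hat T_B\|$ cannot increase when $B$ grows. We use the following terms.

- A multiset $B$ of classes is *critical* if $t_c\|\hat T_B\|=1$. The empty multiset is critical.
- A *condensate* is a maximal critical multiset. It has at most $j-1$ elements.
- The transition is *extended* if the empty multiset is a condensate, and *condensed* otherwise.
- A condensed transition is *non-marginal* if $\hat\chi_{B,t_c}$ is integrable for every critical $B$ that is not a condensate.

A set of nodes is called critical, or a condensate, according to its classes.

**Theorem 2.** *Consider the ensemble (3) with $j\ge2$.*

*(a) We have $t_c>0$ if and only if the weights are bounded under $\mu$. If $\mu\{\theta>z\}=z^{1-\gamma+o(1)}$ with $\gamma>2$, then $S(t)=t^{\gamma-1+o(1)}$ as $t\downarrow0$.*

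*For bounded weights put $t=t_c(1+\varepsilon)$ and let $\varepsilon\downarrow0$.*

*(b) If the transition is extended, then $S(t)\asymp\varepsilon$.*

*(c) Suppose that it is condensed and non-marginal, and that $\mu_c\{u\le\delta\}\asymp\delta^{a_c}$ as $\delta\downarrow0$ for each critical class $c$. Then these $a_c$ exceed 1, and*

$$S(t)\asymp\varepsilon^\beta,\qquad\beta=1+\min_{A\ \mathrm{condensate}}\ \sum_{c\in A}a_c .\tag{6}$$

For $j=2$ the phase and the threshold are given by a finite matrix $\Gamma_t$, which we construct in Section 3.3. Below, $C$ denotes a positive constant that may change from line to line.

### 3.1 Solving for the giant component

We prove Theorem 1, starting from three elementary facts. First, $Ff\le Tf$ gives

$$tT\rho\ge-\ln(1-\rho)\ge\rho+\rho^2/2.\tag{7}$$

Second, if $0<h<\infty$ almost everywhere and $Th\le\lambda h$, then $\|T\|\le\lambda$. This is Schur's test. It follows by inserting $2f(\sigma)f(\tau)\le f(\sigma)^2h(\tau)/h(\sigma)+f(\tau)^2h(\sigma)/h(\tau)$ in (4).

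Third, if $0\le\psi\le1$ and $tT\psi=(1+\varepsilon)\psi$ with $0<\varepsilon\le1$, then

$$\rho\ge z\psi,\qquad z=\varepsilon/(D+2).\tag{8}$$

Indeed, for $f=z\psi$, two uses of $1-e^{-y}\ge y(1-y/2)$ give $1-e^{-tFf}\ge(1+\varepsilon)(1-Dz/2)(1-z)f\ge f$.

*Step kernels.* Choose a countable base of balls in $\mathcal X$ with $\mu$-null boundaries. The first $n$ balls cut $\mathcal X$ into finitely many cells. On each product of cells let $\kappa_n$ be the infimum of $\kappa$, or zero if one of the cells is null. Then $\kappa_n\le\kappa$ and $\kappa_n\uparrow\kappa$ almost everywhere, so the corresponding operators satisfy $\|T_n\|\uparrow\|T\|$.

The *pattern* of a set of nodes is its multiset of cells. Join two face patterns if they lie in a common $K$-pattern with $\kappa_n>0$. The patterns with $T_n1>0$ then split into connected *blocks*. On each block $T_n$ acts on functions of the pattern as an irreducible nonnegative matrix. By Schur's test, $\|T_n\|$ is the largest Perron root of these matrices.

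*The threshold.* If $\rho\ne0$, then (7) gives $t\langle\rho,T\rho\rangle>\|\rho\|^2$, so $t>t_c$. Conversely, if $t>t_c$, some block has Perron root above $1/t$. By (8) and monotonicity in $t$, the process with kernel $\kappa_n$ survives with positive probability. Hence $S(t)>0$.

*Small components.* Let $H_n(t)$ be the hypergraph with kernel $\kappa_n$. Explore the component of a face until it is exhausted or more than $k$ faces have been found.

At each step only $O(N^{K-j-1})$ candidate hyperedges contain the current face and another node already seen. With probability $1-O(1/N)$ none of them is present, and no two new hyperedges share a new node. The other candidates are untested. The numbers present, pattern by pattern, are independent binomials converging to the Poisson variables of the branching process.

The same argument applies jointly to two disjoint starting faces, with independent limits. Let $N_{>k}$ count the faces in components of size above $k$. By Chebyshev's inequality,

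$$N^{-j}N_{>k}\to\int P^{(n)}_\sigma(\text{progeny}>k)\,\mathrm d\nu_j\tag{9}$$

in probability, where $P^{(n)}_\sigma$ is the law of the process with kernel $\kappa_n$. The same holds within each block.

*Upper bound.* By (1) and (2), the full hypergraph is obtained from $H_n(t)$ by adding on average at most $\big(t\int(\kappa-\kappa_n)\,\mathrm d\nu_K+o(1)\big)N^j$ hyperedges. Each raises $N_{>k}$ by at most $(D+1)k$. The integral in (9) can only increase when $\kappa_n$ is replaced by $\kappa$, and $L_1+L_2\le N_{>k}+2k$. Letting $N$, $n$ and $k$ tend to infinity in this order gives, in probability,

$$L_1+L_2\le(S(t)+o(1))N^j.\tag{10}$$

*Merging the large components.* Fix $n$, a block $Z$ and $t'<t$. For some $\eta>0$, $H_n(t)$ contains the union of $H_n(t')$ and an independent hypergraph $H'$, in which each $K$-set with $\kappa_n>0$ has probability $\eta N^{j-K}$.

Let $E,E'$ be sets of at least $\delta N^j$ faces each, with patterns in $Z$. We claim that $H'$ joins $E$ to $E'$ with probability at least $1-e^{-N^j/C}$, uniformly in $E,E'$. After decreasing $\delta$, we may assume that each set has a single pattern.

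Consider paths in which each step adds $K-j$ new nodes to the current face and moves to another face of the resulting hyperedge. Two steps can replace any node of a face by a new node of the same cell. The first exchanges it for another node of a hyperedge. The second exchanges back, in a new hyperedge of the same pattern.

Replace all $j$ nodes in this way, and then follow the block from the pattern of $E$ to that of $E'$. This gives a path pattern of bounded length $\ell$ with disjoint end faces. It has of order $N^{j+\ell(K-j)}$ realizations from $E$ to $E'$. The number $X$ of them present in $H'$ therefore has mean at least $N^j/C$.

Janson's inequality [17, Theorem 2.18] states that $P(X=0)\le\exp(-(\mathbb EX)^2/\bar\Delta)$. Here $\bar\Delta$ sums the probability that both paths are present, over ordered pairs of paths sharing a hyperedge, including equal pairs.

Any $s\ge1$ hyperedges of a path cover at least $j+s(K-j)$ nodes. Hence $O(N^{j+(2\ell-s)(K-j)})$ pairs share exactly $s$ hyperedges, and each is present with probability $O(N^{-(2\ell-s)(K-j)})$. Thus $\bar\Delta=O(N^j)$, which proves the claim.

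The components of $H_n(t')$ in $Z$ with size above $k$ can be divided into two groups in $2^{O(N^j/k)}$ ways. Take $k$ large. By a union bound, $H'$ joins the two groups in every division in which both have at least $\delta N^j$ faces. So all but $3\delta N^j$ of these faces end up in one component. By (9),

$$L_1\ge\Big(\int_Z\rho^{(n)}_{t'}\,\mathrm d\nu_j-o(1)\Big)N^j,\tag{11}$$

where $\rho^{(n)}_{t'}$ is the survival probability for $t'\kappa_n$. For $t>t_c$ the integral is positive for suitable $n$, $Z$ and $t'$.

*Passing to the limit.* Let $\kappa$ be irreducible and $t>t_c$. By the replacement move, each block of $\kappa_n$ lies in one block of $\kappa_{n+1}$, up to null cells. The union $Z$ of an increasing sequence of blocks has $\langle1_Z,T1_{Z^c}\rangle=0$, so it contains almost every face with $T1>0$.

Take $t_n\uparrow t$ with $t_n<t$. Then $\rho^{(n)}_{t_n}$ increases to a nonzero fixed point $f\le\rho$. Since $Tf=0$ wherever $f=0$, irreducibility gives $f>0$ almost everywhere on $\{T1>0\}$. It remains to prove $f=\rho$.

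Give the faces of a hyperedge independent uniform marks in $[0,1]$. Let $v$ count the marks below $f$, and let $w\ge v$ count those below $\rho$. Symmetrizing as in (4),

$$\langle\rho,Ff\rangle-\langle f,F\rho\rangle=\int\kappa\;\mathbb E\big[(w-1-1_{w\ge2})1_{v=1}+(w-v)1_{v\ge2}\big]\,\mathrm d\nu_K\ge0 .$$

With $\omega(z)=-\ln(1-z)$ this reads $\int[\rho\,\omega(f)-f\,\omega(\rho)]\,\mathrm d\nu_j\ge0$. Both terms are integrable by (1). Since $\omega(z)/z$ is strictly increasing, the integrand is negative unless $f=0$ or $f=\rho$. Hence $f=\rho$ almost everywhere. Together, (10) and (11) complete the proof. ∎

### 3.2 Solving for the critical behaviour

*Proof of Theorem 2(a).* For bounded weights, $\|T\|\le\sup T1<\infty$. In general, the link of a node $(c,\theta)$ depends on $t$ and $\theta$ only through $t\theta$, and it is supercritical when $t\theta$ is large. So (5) gives

$$S(t)\ge C^{-1}\mu\{\theta\ge C/t\}.$$

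For unbounded weights this is positive at every $t>0$. It also gives the lower bound for power laws.

For the upper bound, (7) gives $S\le\int\rho\,tT1\,\mathrm d\nu_j$. The region $tT1\le1/2$ contributes at most $S/2$. Since $T1\le C\theta_1\cdots\theta_j$, for $1\le p<\gamma-1$ we get

$$S\le2\int_{tT1>1/2}tT1\,\mathrm d\nu_j\le2^p\int(tT1)^p\,\mathrm d\nu_j=O(t^p).\qquad∎$$

From now on the weights are bounded. We regard $T^nf(\sigma)$ as a sum over walks from $\sigma$. Each step adds fresh nodes, integrates over their hidden variables with weight $\kappa$, and moves to another face. Each step drops at least one node, and a dropped node never returns.

**Lemma 1.** *For every $j\ge1$, $\chi_s$ is bounded when $s\|T\|<1$. If the transition is extended, then $\chi_s\le C/(1-s/t_c)$ for $s<t_c$, and $t_cT\psi=\psi$ has a nonzero solution with $0\le\psi\le1$.*

*Proof.* We use induction on $j$. Fix $s_0$ with $s_0\max_c\|\hat T_c\|<1$. Split $T^n=T'+T''$, where $T'$ collects the walks that keep some initial node. Then $T'1\le j\max_c\sup\hat T_c^n1$, and $T'=0$ if $j=1$. By the induction hypothesis, used slightly above $s_0$, we can fix $n$ with $s_0^nT'1\le1/2$.

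The walks in $T''$ end on fresh nodes only, so $T''f\le C\int f\,\mathrm d\nu_j$ for $f\ge0$. For $s\le s_0$, each partial sum $f$ of $\chi_s$ is bounded and satisfies $f\le C+s^nT^nf$. It follows that $\sup f\le C+\frac12\sup f+C\int f$. Since $\chi_s\ge1$, we obtain

$$\sup\chi_s\le C\int\chi_s\,\mathrm d\nu_j\qquad(s\le s_0).\tag{12}$$

If $s\|T\|<1$, the integral is at most $C/(1-s\|T\|)$. We may always take $s_0=s$, and in the extended case we may take $s_0=t_c$. This proves both bounds.

In the extended case, $\int\chi_s\to\infty$ as $s\uparrow t_c$. Otherwise $\chi=\chi_{t_c}$ would be bounded by (12). Then $t_cT\chi=\chi-1\le(1-1/C)\chi$, and Schur's test would give $t_c\|T\|<1$.

The functions $\psi_s=\chi_s/\int\chi_s$ are uniformly bounded, have integral 1, and satisfy $sT\psi_s=\psi_s-1/\int\chi_s$. A weak limit point in $L^2$, rescaled, is the required $\psi$. ∎

*Proof of Theorem 2(b).* The lower bound follows from (8) and Lemma 1. For the upper bound, multiply (7) by $\rho$ and integrate. This gives $\int\rho^3\le2\varepsilon\int\rho^2$. Hölder's inequality gives $\int\rho\int\rho^2\le\nu_j(\mathcal X^j)\int\rho^3$, so $S\le2\varepsilon\,\nu_j(\mathcal X^j)$. The argument also holds for $j=1$. ∎

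Now assume the hypotheses of (c). The link of a condensate is extended, so Lemma 1 applies to it. A critical class $c$ belongs to a condensate $A=B\cup\{c\}$. If $\psi$ is the eigenfunction of $\hat T_A$ and $y$ has class $c$, then

$$\hat\chi_{B,t_c}(y,\cdot)\ge\sum_n(1-u_y)^n(t_c\hat T_A)^n\psi=\psi/u_y .$$

Non-marginality gives $\int\mathrm d\mu_c/u<\infty$, that is, $a_c>1$.

The next lemma is the main estimate. It shows that the critical cluster size is singular only at the condensates.

**Lemma 2.** *Under the hypotheses of (c), $\chi_{t_c}\le CU$, where*

$$U(\sigma)=1+\sum_{A\subseteq\sigma}1/u_A$$

*and $A$ runs over the sets of nodes of $\sigma$ that are condensates.*

*Proof.* We use induction on $j$, so we assume the lemma for all smaller orders. For $y=(c,\theta)$ let $\pi(y)=\mu_c((0,\infty))/\mu_c([\theta,\infty))\ge1$. Then $\mu_c\{\pi>z\}\le C/z$, and $\pi\asymp u^{-a_c}$ in critical classes. Since $a_c>1$, we can fix $\zeta\in(0,1)$ such that

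$$\int\pi^\zeta\,\mathrm d\mu_c<\infty\ \text{ for all }c,\qquad\int\frac{\pi^\zeta}{u}\,\mathrm d\mu_c<\infty\ \text{ for critical }c.\tag{13}$$

For a face $\tau$ containing a set of nodes $B$, put

$$\Pi_B(\tau)=\prod_{y\in\tau\setminus B}\pi(y),\qquad Y_B(\tau)=\Pi_B(\tau)^\zeta\Big(1+\sum_{A\subseteq\tau,\ A\not\supseteq B}\frac1{u_A}\Big)\quad(B\ne\emptyset),\qquad Y_\emptyset=1 .$$

Give each step of a walk the extra factor $t_c$. For $B\subseteq\sigma$, let $G_Bf(\sigma)$ sum $f$ of the final face over the walks from $\sigma$, of any length, whose remaining initial nodes are exactly $B$. Then $\chi_{t_c}=\sum_{B\subseteq\sigma}G_B1$. It suffices to prove

$$G_BY_B\le CU.\tag{14}$$

We do so by downward induction on $|B|$. For $B=\sigma$ only the empty walk contributes, and (14) is clear. Now fix $B\subsetneq\sigma$. Let $Q_B$ be the part of $G_B$ in which the walk stops as soon as its remaining initial nodes are $B$.

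*Step 1: the stopped walk.* We show that

$$Q_B(U\Pi_B^\zeta)\le CU.\tag{15}$$

Before its last step the walk is at a face $\tau'$ whose remaining initial nodes form some $B'\supsetneq B$. The last step drops $B'\setminus B$. Consider a term $1/u_A$ of $U$ at the final face.

If $A$ contains a node $y$ added in the last step, bound the term by $1/u_y$. Otherwise $A\subseteq\tau'$ and $A\not\supseteq B'$. By (13), integrating over the last step therefore gives at most $CY_{B'}(\tau')$. Summing over $B'$ and using (14) for $B'$ proves (15).

*Step 2: renewal.* Put $\phi=G_BY_B$. Restart the walk at the face $\tau$ where $Q_B$ stops it. Classify the rest of the walk by the set $B'\supseteq B$ of nodes of $\tau$ that it keeps.

The term $B'=B$ is $\phi(\tau)$. For $B'\supsetneq B$ we have $Y_B\le\Pi_B(\tau)^\zeta Y_{B'}$ at the final face, so by induction the term is at most $CU(\tau)\Pi_B(\tau)^\zeta$. By (15),

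$$\phi\le Q_B\phi+CU.\tag{16}$$

*Step 3: an integral bound.* Write $\chi_B=\chi_{B,t_c}$ and integrate over the nodes outside $B$. The symmetry of $T_B$ gives $\int\phi\le\int\chi_BY_B$. We claim that

$$\int\chi_BY_B\le CU(B),\tag{17}$$

where $U(B)=1+\sum_{A\subseteq B}1/u_A$. There are four cases.

- If $B=\emptyset$, this is non-marginality.
- If $B$ is not critical, then $\chi_B\le C$ by Lemma 1, and $\int Y_B\le CU(B)$ by (13).
- If $B$ is a condensate, then $\chi_B\le C/u_B$ by Lemma 1. Every $A$ appearing in $Y_B$ has a node outside $B$, so $\int Y_B\le C$.
- Otherwise $B$ is nonempty, critical and not maximal. Its link at maximal weights satisfies the hypotheses of (c) at a smaller order. Hence $\chi_B\le C(1+\sum_{A\supsetneq B}1/u_{A\setminus B})$. By maximality, a condensate $A'\not\supseteq B$ is contained neither in $B$ nor in such an $A$. So $1/u_{A'}\le1/u_z$ for some $z\notin B$, and $1/(u_{A\setminus B}u_{A'})\le1/(u_yu_z)$ for distinct nodes $y\in A\setminus B$ and $z\in A'\setminus A$. By (13) the integral is bounded.

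*Step 4: interpolation.* The weights of the nodes in $\sigma\setminus B$ enter $\phi(\sigma)$ only as factors of $\kappa$, so $\phi$ is nondecreasing in each of them. Restricting the integral of $\phi$ to larger weights, (17) gives $\phi\le C\Pi_BU$.

Let $\xi=\sup\phi/U$, over faces containing $B$. Then

$$\phi\le(\xi U)^{1-\zeta}(C\Pi_BU)^\zeta\le C\xi^{1-\zeta}U\Pi_B^\zeta .$$

Inserting this in (16) and using (15) gives $\xi\le C\xi^{1-\zeta}+C$. Thus $\xi\le C$ whenever $\xi$ is finite.

To ensure finiteness, define $\phi$ with $\min(Y_B,n)$ in place of $Y_B$ and with walks of length at most $n$. Steps 2–4 remain valid, with constants independent of $n$. Letting $n\to\infty$ proves (14). ∎

*Proof of Theorem 2(c).* Let $a=\beta-1>1$. For a condensate $A$, the set $\{u_A\le\delta\}$ has measure of order $\delta^{\sum_{c\in A}a_c}$.

If $u_A\le\varepsilon/4$, then $t(1-u_A)\ge t_c(1+\varepsilon/2)$. Part (b), applied to the link, gives $S_A(t)\ge\varepsilon/C$. By (5), $S(t)\ge\varepsilon^{1+a}/C$.

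For the upper bound, multiply (7) by $\chi=\chi_{t_c}$, integrate, and use $t_cT\chi=\chi-1$. This gives

$$S\le\int\chi\rho\,(\varepsilon-\rho/2)\,\mathrm d\nu_j .$$

The region $\chi\le1/(2\varepsilon)$ contributes at most $S/2$. Elsewhere we use $\rho(\varepsilon-\rho/2)\le\varepsilon^2/2$. Lemma 2 gives $\nu_j\{\chi>z\}\le Cz^{-a}$, and therefore

$$S\le\varepsilon^2\int_{\chi>1/(2\varepsilon)}\chi\,\mathrm d\nu_j\le C\varepsilon^{1+a}.\qquad∎$$

### 3.3 Solving the case of pair overlaps

For $j=1$ and finite $q_c$, the operator has finite rank:

$$Tf(c,\theta)=\theta\sum_dW_2(c,d)\int\theta'f(d,\theta')\,\mathrm d\mu_d .\tag{18}$$

Its norm is the spectral radius of the matrix $W_2(c,d)q_d$.

Now let $j=2$, with bounded weights. Applying (18) to a link shows that $\|\hat T_c\|=\hat\theta_c\lambda_c$, where $\lambda_c$ is the spectral radius of $M_c(d,k)=q_dW_3(c,d,k)$. The first link becomes critical at

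$$t_*=\min_c\,(\hat\theta_c\lambda_c)^{-1}\ge t_c .$$

Call an ordered pair $(c,d)$ *active* if $W_2(c,d)>0$. Let $v$ be a vector indexed by active pairs, extended by zero, and let $g=(g_k(c,\theta))$ be a family of functions. Define

$$(R_tv)_k(c,\theta)=\sum_{n\ge0}(t\theta)^{n+1}\big[M_c^nv(c,\cdot)\big]_k,$$

$$(Jg)(c,d)=\sum_kW_3(c,d,k)\int\theta^2g_k(d,\theta)\,\mathrm d\mu_d+\frac{q_d}2\sum_{k,l}W_4(c,d,k,l)\int\theta\,g_l(k,\theta)\,\mathrm d\mu_k .$$

Then $\Gamma_t=JR_t$ is a finite nonnegative matrix indexed by active pairs. Its entries are sums of one-dimensional integrals of the resolvents $(1-t\theta M_c)^{-1}$. Let $r(t)$ be its spectral radius, taken to be infinite if an entry is infinite.

**Theorem 3.** *If $r(t_*)>1$, the transition is extended and $t_c<t_*$ is the smallest positive root of*

$$\det(1-\Gamma_t)=0.\tag{19}$$

*If $r(t_*)\le1$, the transition is condensed and $t_c=t_*$. It is non-marginal exactly when $r(t_*)<1$, and then (19) has no root in $(0,t_c]$.*

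*Proof.* The function $\chi_t$ is integrable for $t<t_c$, and by Schur's test it is not integrable for $t>t_c$. We show that for $t\le t_*$ it is integrable exactly when $r(t)<1$.

For a function $f$ on pairs put $g_k(x)=\int\theta'f(x,(k,\theta'))\,\mathrm d\mu_k$. A child of the pair $x=(c,\theta)$, $x'=(d,\theta')$ keeps $x$, keeps $x'$, or keeps neither. Hence

$$Tf(x,x')=\theta\theta'\Big[\sum_kW_3(c,d,k)\big(g_k(x)+g_k(x')\big)+\frac12\sum_{k,l}W_4(c,d,k,l)\int\theta''g_l(k,\theta'')\,\mathrm d\mu_k\Big].$$

Multiply by $\theta'$ and integrate over $\mu_d$. For $f=\chi_t$ we find that $g$ is the minimal nonnegative solution of

$$g(x)=m+t\theta\big[M_c\,g(x)+(Jg)(c,\cdot)\big],\qquad m=(m_k)_k .$$

All terms are nonnegative, so we may sum the powers of $M_c$ first. This yields

$$g=m+R_tv,\qquad v=\sum_{n\ge0}\Gamma_t^nv_0,\qquad v_0(c,\cdot)=M_cm+(Jm)(c,\cdot).$$

The vector $v_0$ is finite. It is positive on active pairs, since $(M_cm)_d=(K-2)q_dW_2(c,d)$. So $v$ is finite if and only if $r(t)<1$.

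Next, $\int\chi_t=\nu_2(\mathcal X^2)+t\int\chi_tT1$, with $T1=D\theta\theta'W_2(c,d)$. So $\chi_t$ is integrable exactly when $\int\theta g_d(c,\theta)\,\mathrm d\mu_c$ is finite for all active pairs. Since $g$ is nondecreasing in the bounded variable $\theta$, the factor $\theta$ may be replaced by $\theta^2$. The condition is thus that $Jg$ is finite. Because $v(c,\cdot)=M_cm+(Jg)(c,\cdot)$, this means that $v$ is finite.

Finally, $r$ is continuous on $[0,t_*)$, $r(0)=0$, and $r(t)/t$ is nondecreasing. It remains to check that $r(t)\to r(t_*)$ as $t\uparrow t_*$. Each $M_d$ is diagonally similar to a symmetric matrix, so its resolvent has only simple poles. If $\int\mathrm d\mu_d/u<\infty$ for every class $d$ attaining $t_*$, all entries of $\Gamma_t$ have finite limits and we are done.

Otherwise take such a $d$ with divergent integral. Choose $c,k$ with $W_3(c,d,k)>0$ in an irreducible block of $M_d$ with Perron root $\lambda_d$. The entry of $\Gamma_t$ in row $(c,d)$ and column $(d,c)$ diverges, while the transposed entry is positive and increasing. Hence $r(t)\to\infty$. The Perron–Frobenius theorem now gives the statements about (19). ∎

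### 3.4 Simplified cases

*Known thresholds.* For $j=1$, equation (18) shows that $t_c$ is the first root of $\det[tW_2(c,d)q_d-\delta_{cd}]=0$. This is the condition of [6], in which $W_2$ vanishes between classes of the same type. For $\kappa=1$ and $\mu$ of mass one, $T1=D/(K-j)!$ is constant. Then $t_c=(K-j)!/D$, as in [11, 12].

*Tripartite hypergraphs.* Take $K=3$ and $j=2$, with three types and $W=1$ on triples of distinct types. Let all types have the same weight distribution $p$, with second moment $q$ and upper edge $\hat\theta$. Then $t_*=1/(q\hat\theta)$. All rows of $\Gamma_t$ have the same sum, so

$$r(t)=\int\frac{t\theta^3}{1-tq\theta}\,\mathrm dp(\theta).$$

With $\theta=\hat\theta e^{-E}$ and fugacity $z=t/t_*$, the threshold equation becomes

$$\frac1q\int\frac{\theta^2\,\mathrm dp}{z^{-1}e^{E}-1}=1 .$$

This has the form of the density equation of a Bose gas. The transition condenses when it has no solution with $z<1$.

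For example, let $p$ have density $a(1-\theta)^{a-1}$ on $(0,1)$. Then $q=2/[(a+1)(a+2)]$. Also $r(t_*)=3/(a-1)$ for $a>1$, and $r(t_*)=\infty$ otherwise. For $a<4$ the exponent is $\beta=1$. For $a>4$,

$$t_c=\frac{(a+1)(a+2)}2,\qquad\beta=a+1 .$$

*Condensates of any size.* Fix $1\le b\le j-1$. Take $K$ types of mass one, with $W=1$ on tuples of distinct types. The types outside $A=\{1,\dots,b\}$ have weight 1. Each type $\alpha\in A$ has upper edge 1, edge exponent $a_\alpha>1$, and

$$\int\frac\theta{1-\theta}\,\mathrm d\mu_\alpha\le\eta=\frac1{2D(D+1)} .$$

The link of $A$ at maximal weights has threshold $t_0=\big[\binom{K-b}{j-b}-1\big]^{-1}\le1$. Links of larger sets have larger thresholds.

Let $h=2+2D/u_A$ on faces of distinct types that contain all types of $A$, and $h=2$ on the other faces. On the first kind,

$$t_0Th\le2D+2D(1-u_A)/u_A=h-2 .$$

On the second kind every hyperedge brings a fresh node with type in $A$, so $t_0Th\le D(2+2D)\eta=1$. Thus $1+t_0Th\le h$, which gives $\chi_{t_0}\le h$ and $t_c=t_0$.

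The same bound makes $\hat\chi_{B,t_c}$ integrable for every $B\not\supseteq A$. By Lemma 1 no such $B$ is a condensate. So $A$ is the only condensate, the transition is non-marginal, and

$$\beta=1+a_1+\dots+a_b .$$

## 4 Conclusions

We have found the threshold and the giant component for every order of connectivity in correlated hypergraphs. Ordinary percolation has a threshold fixed by two moments of the weights. For overlaps of two or more nodes, the largest weights matter as well. Any unbounded distribution, even an exponential one, makes the threshold vanish. With bounded weights the transition can condense on groups of up to $j-1$ heavy nodes. Outside marginal cases, the mean cluster size of the limiting process then stays finite at the threshold and the exponent is given by (6).

We have not determined the exponent at marginal points, such as $a=4$ in the tripartite example, or the finite-size critical window. For $j\ge3$ our criterion for condensation involves the norms of the link operators, and a finite reduction like (19) remains to be found.
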